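# A short proof that sum-capacity is continuous in the cooperation rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Noorzad, Langberg and Effros proved that the average-error sum-capacity of a discrete multiple access channel is continuous in the output capacities of a fully informed cooperation facilitator. We derive their theorem from two short lemmas. The first applies the chain rule to an erased copy of one codeword, and replaces the wringing argument. The second modifies a given code so that one encoder needs no help, and replaces the multi-letter capacity bounds. The method also gives joint continuity in all four link capacities, which they left open. Finally, we give a short proof of their maximal-error theorem with one cooperation bit in place of six.

## 1. Introduction

### The model

We use the model of [1], and cite that paper by its arXiv numbering. Logarithms are binary, and $[M]=\{1,\dots,M\}$.

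Fix a memoryless multiple access channel (MAC) $p(y|x_1,x_2)$ with finite alphabets $\mathcal X_1,\mathcal X_2,\mathcal Y$. A *cooperation facilitator* (CF) has input links of capacities $a=(a_1,a_2)$ and output links of capacities $c=(c_1,c_2)$. A code of length $n$ operates as follows.

1. The messages $W_i\in[M_i]$, $i=1,2$, are independent and uniform.
2. Encoder $i$ sends the CF $\varphi_i(W_i)$, which takes one of $A_i\le 2^{na_i}$ values.
3. The CF sends encoder $i$ a reply $Z_i=\psi_i(\varphi_1(W_1),\varphi_2(W_2))$, which takes one of $K_i\le 2^{nc_i}$ values.
4. Encoder $i$ transmits $X_i^n=f_i(W_i,Z_i)$. The decoder estimates $(W_1,W_2)$ from $Y^n$.

A pair $(R_1,R_2)$ of nonnegative rates is *achievable* if there are codes with $M_i\ge\lfloor 2^{nR_i}\rfloor$ whose average error tends to zero as $n\to\infty$. Allowing surplus messages changes nothing, since deleting an encoder's worst message does not increase the average error.

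The sum-capacity $C(a;c)$ is the supremum of $R_1+R_2$ over achievable pairs. Write $C^*(c)$ for the sum-capacity when the input links are large enough for the CF to see both messages, so that we may take $\varphi_i(W_i)=W_i$.

The main theorem of [1], its Theorem V.1, is the following.

**Theorem 1 (Noorzad–Langberg–Effros).** *For every discrete MAC, $C^*$ is continuous on $\mathbb R_{\ge0}^2$.*

### Previous work

The proof in [1] (see also the conference paper [2]) bounds $C^*$ above and below in terms of a regularized multi-letter function $\sigma=\lim_n\sigma_n$. The lower bound rests on a separate coding theorem for cooperating encoders [3, Corollary 8]. The analysis of $\sigma$ uses superadditivity, concavity, Dueck's wringing lemma [4], a cardinality bound for an auxiliary variable, and estimates based on Pinsker's inequality. I know of no other proof of the full theorem.

Continuity at the single point $c=0$ is a weak edge removal property, and Kosut and Kliewer [5] relate such properties to exponentially strong converses. The strong converses for the discrete MAC in [4, 6, 7] also rely on wringing. The recent argument of Han and Yagi [8] avoids wringing but is specific to the Gaussian MAC.

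### What is new

Sections 2–4 give a complete proof of Theorem 1. It needs no multi-letter function, cooperative coding theorem, wringing lemma, cardinality bound or concavity argument. Besides textbook information inequalities, it uses only the direct part of the classical MAC theorem [9, Theorem 15.3.1]: without cooperation, there are achievable pairs with sum arbitrarily close to

$$C_0:=\max_{p(x_1)p(x_2)}I(X_1,X_2;Y).$$

Section 5 extends the proof to limited input links.

**Theorem 2.** *For every discrete MAC, $C(a;c)$ is jointly continuous on $\mathbb R_{\ge0}^4$.*

Theorem V.2 of [1] reduces this statement to one case, which is left open there: the input links are limited, one output capacity is positive, and the other tends to zero.

Theorem V.3 of [1] says that six cooperation bits increase the *maximal-error* sum-capacity of Dueck's MAC [10]. Its proof uses list decoding and a second transmission phase. Earlier, Langberg and Effros [11] showed that a single bit can matter in some network that may already contain other one-bit links. Section 6, which is independent of the other sections, proves the following.

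**Theorem 3.** *One bit, sent by a fully informed CF to one encoder, strictly increases the maximal-error sum-capacity of Dueck's MAC.*

To my knowledge, Theorems 2 and 3 are new.

## 2. Weakly dependent inputs

Write $X_t=(X_{1t},X_{2t})$ for the input pair at time $t$, and $X^n=(X_1^n,X_2^n)$.

**Lemma 1.** *For every $\eta\in(0,1)$ there is a finite $\lambda\ge0$ such that, for every $n$ and every distribution of $X^n$,*

$$I(X^n;Y^n)\le n\big(C_0+\eta+\eta\log|\mathcal X_1|\big)+\frac{\lambda}{\eta}\,I(X_1^n;X_2^n).$$

*Proof.* First consider one channel use. The input distributions with $I(X_1,X_2;Y)\ge C_0+\eta$ form a compact set that contains no product distribution. Hence $I(X_1;X_2)\ge\mu$ on this set, for some $\mu>0$. With $\lambda=(\log|\mathcal Y|)/\mu$, every input distribution, inside or outside this set, satisfies

$$I(X_1,X_2;Y)\le C_0+\eta+\lambda I(X_1;X_2).\tag{1}$$

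Now consider $n$ uses. Let $U_t=X_{1t}$ with probability $\eta$, and let $U_t$ be an erasure symbol otherwise. The erasures are independent of each other and of $(X^n,Y^n)$. Thus $I(U_t;F\mid G)=\eta I(X_{1t};F\mid G)$ whenever $F$ and $G$ are functions of $(X^n,Y^n,U^{t-1})$.

By data processing and the chain rule,

$$I(X_1^n;X_2^n)\ge I(U^n;X_2^n)\ge\sum_t I(U_t;X_{2t}\mid U^{t-1})=\eta\sum_t I(X_{1t};X_{2t}\mid U^{t-1}).\tag{2}$$

Since the channel $X_t\mapsto(Y_t,U_t)$ is memoryless,

$$\begin{aligned}
I(X^n;Y^n)\le I(X^n;Y^n,U^n)
&\le\sum_t\big[H(Y_t,U_t\mid U^{t-1})-H(Y_t,U_t\mid X_t)\big]\\
&=\sum_t I(X_t;Y_t,U_t\mid U^{t-1})\\
&\le\sum_t I(X_t;Y_t\mid U^{t-1})+n\eta\log|\mathcal X_1|.
\end{aligned}\tag{3}$$

Conditioning on a value of $U^{t-1}$ does not change the channel from $X_t$ to $Y_t$. Applying (1) for each such value and averaging gives

$$I(X_t;Y_t\mid U^{t-1})\le C_0+\eta+\lambda I(X_{1t};X_{2t}\mid U^{t-1}).$$

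Substitute this into (3) and use (2). ∎

The principle that revealing a few input symbols removes dependence is Dueck's [4]. He selects the symbols by an iteration that depends on the code. Here one fixed side channel serves every code. Auxiliary parallel channels appear in the dependence-balance bounds of Hekstra and Willems [12], and revealing symbols at random to remove correlations appears in Montanari [13].

## 3. Removing one output link

**Lemma 2.** *If $c'>c_1+c_2$, then $C^*(c_1,c_2)\le C^*(c',0)+c_2$.*

The proof uses rejection sampling, in the manner of familiar covering arguments. Encoder 2 guesses its reply, and the CF steers encoder 1 to a message for which the guess is correct.

*Proof.* Take a code of length $n$ with average error $\varepsilon$. Let $e(v,w)$ be its error probability on the message pair $(v,w)$. Put

$$M=M_1,\qquad L=\min\{nK_2,M\},\qquad J=\lfloor M/L\rfloor.$$

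Fill a $J\times L$ table with distinct elements of $[M]$, uniformly at random. Independently choose a uniform $v_0\in[M]$. The table and $v_0$ define a new code, whose messages are a row $j\in[J]$ and an element $w\in[M_2]$.

- Encoder 2 computes $z=\psi_2(v_0,w)$ by itself and transmits $f_2(w,z)$.
- The CF looks for the first entry $v$ of row $j$ with $\psi_2(v,w)=z$. If the search fails, it takes the first entry of the row. It sends encoder 1 the column of $v$ and the old reply $\psi_1(v,w)$.
- Encoder 1 transmits $f_1(v,\psi_1(v,w))$.
- The decoder computes the old estimate $(\hat v,\hat w)$. It outputs the row containing $\hat v$ (any row if there is none), together with $\hat w$.

Fix $(j,w)$. For each possible reply $z$, put $B_z=\{v:\psi_2(v,w)=z\}$ and $p_z=|B_z|/M$. Encoder 2 guesses $z$ with probability $p_z$.

If $L=M$, the row contains $v_0$ and the search cannot fail. Otherwise it fails with probability at most

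$$\sum_z p_z(1-p_z)^L\le\frac{K_2}{L}=\frac1n,$$

because $p(1-p)^L\le pe^{-pL}\le1/L$.

For the search to find a given $v\in B_z$, encoder 2 must guess $z$, and $v$ must be the first element of $B_z$ in row $j$. These events are independent, and by symmetry the second has probability at most $1/|B_z|$. So the search finds $v$ with probability at most $p_z/|B_z|=1/M$. When it does, the channel inputs are exactly those of the old code on $(v,w)$.

The expected error on $(j,w)$ is therefore at most

$$\frac1n+\frac1M\sum_v e(v,w).$$

Averaging over $(j,w)$ shows that some fixed table and $v_0$ give average error at most $\varepsilon+1/n$.

In the new code, encoder 2 receives nothing. The reply to encoder 1 takes at most $LK_1\le nK_1K_2\le2^{nc'}$ values for large $n$. Since $J\ge\max\{1,M/(2nK_2)\}$, the rate of encoder 1 falls by at most $c_2+o(1)$. The rate of encoder 2 is unchanged. ∎

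## 4. Proof of Theorem 1

Let $0<\theta<1$. Padding a code of length $\lfloor\theta n\rfloor$ to length $n$ with dummy symbols multiplies all message rates and link rates by $\lfloor\theta n\rfloor/n$. Hence, comparing vectors coordinatewise,

$$d\ge\theta c\quad\Longrightarrow\quad C^*(d)\ge\theta\,C^*(c).\tag{4}$$

Now fix $c$ and let $d\to c$. For each $\theta<1$ we eventually have $d\ge\theta c$, so $\liminf C^*(d)\ge C^*(c)$. It remains to show that $\limsup C^*(d)\le C^*(c)$. By symmetry there are three cases.

**Case $c_1,c_2>0$.** Eventually $c\ge\theta d$, so $C^*(d)\le C^*(c)/\theta$ by (4). Let $\theta\to1$.

**Case $c_1>0=c_2$.** Eventually $c_1/\theta>d_1+d_2$. Lemma 2 and (4) then give

$$C^*(d)\le C^*(c_1/\theta,0)+d_2\le C^*(c)/\theta+d_2.$$

Let $d\to c$ and then $\theta\to1$.

**Case $c=0$.** Since the messages are independent, any code with output capacities $d$ satisfies

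$$I(X_1^n;X_2^n)\le I(W_1,Z_1;W_2,Z_2)\le H(Z_1)+H(Z_2)\le n(d_1+d_2).$$

If its average error is $\varepsilon$, Fano's inequality gives $(1-\varepsilon)\log(M_1M_2)\le1+I(X^n;Y^n)$. So Lemma 1 yields

$$C^*(d)\le C_0+\eta+\eta\log|\mathcal X_1|+\frac\lambda\eta(d_1+d_2).$$

Let $d\to0$ and then $\eta\to0$. This gives $\limsup C^*(d)\le C_0\le C^*(0)$, and Theorem 1 is proved. ∎

## 5. Limited input links: proof of Theorem 2

Take a code with link capacities $(a;c)$, length $n\ge2$ and average error $\varepsilon$. Put $S=\lceil M_1/(2A_1)\rceil$. Cut each fibre of $\varphi_1$ into blocks of exactly $S$ messages and discard the remainders. At most $A_1(S-1)<M_1/2$ messages are discarded, so the average error is now at most $2\varepsilon$.

The surviving messages can be written as pairs $(v,s)\in[N]\times[S]$, where $v$ names the block. Then $\varphi_1$ depends only on $v$, and

$$NS\ge M_1/2,\qquad N\le M_1/S\le2A_1.$$

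**Removing an input link.** Keep only the block with the smallest average error. This error is at most $2\varepsilon$, at least $M_1/(2A_1)$ messages remain, and $\varphi_1$ becomes constant. Hence

$$C(a_1,a_2;c)\le C(0,a_2;c)+a_1.\tag{5}$$

**Removing an output link.** Alternatively, apply the construction of Lemma 2 to the block index $v$, with $N$ in place of $M$, and carry $s$ along unchanged. Encoder 1 now has a message $(j,s)$ and sends only $j$ to the CF. Encoder 2 sends $\varphi_2(w)$ as before. The CF can still perform its search and compute its reply, because the old replies depend only on $(v,\varphi_2(w))$.

The index $j$ fits on the input link. Indeed, either $J=1$, or $L=nK_2\ge2$ and $J\le N/2\le A_1$.

The error calculation of Lemma 2 applies to each fixed $(j,s,w)$, with $e((v,s),w)$ in place of $e(v,w)$. It gives a code with average error at most $2\varepsilon+1/n$. Encoder 1 has $JS\ge M_1/(4nK_2)$ messages, and its reply takes at most $nK_1K_2$ values. Hence

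$$C(a;c_1,c_2)\le C(a;c',0)+c_2\qquad\text{for all }c'>c_1+c_2.\tag{6}$$

Both (5) and (6) also hold with the encoders exchanged.

**Continuity.** The padding inequality (4) holds for $C$ as a function of all four capacities. Let $\gamma_k\to\gamma=(a;c)$. As before, padding gives $\liminf C(\gamma_k)\ge C(\gamma)$.

If $c=0$, then $C\le C^*$ and the last case of Section 4 give $\limsup C(\gamma_k)\le C_0\le C(\gamma)$.

If $c\ne0$, use (5) and (6) to set to zero each coordinate of $\gamma_k$ that vanishes in $\gamma$. At most one of these is an output coordinate. For that one, take $c'$ to exceed the sum of the output capacities of $\gamma_k$ by $1/k$.

The resulting vectors $\gamma_k'$ converge to $\gamma$, vanish wherever $\gamma$ does, and satisfy $C(\gamma_k)\le C(\gamma_k')+o(1)$. For each $\theta<1$ we eventually have $\gamma\ge\theta\gamma_k'$, and so $C(\gamma_k')\le C(\gamma)/\theta$. Thus $\limsup C(\gamma_k)\le C(\gamma)$. ∎

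## 6. Maximal error: proof of Theorem 3

Under the maximal-error criterion, the largest error probability over all message pairs must tend to zero.

In Dueck's MAC, encoder 1 sends a letter from $\{\mathtt a,\mathtt b,\mathtt A,\mathtt B\}$ and encoder 2 sends a bit $x$. Write the letter as two bits $(u,v)$, where $u=1$ for upper case and $v=1$ for $\mathtt b$ or $\mathtt B$. The receiver sees $u$ and $x$. It sees $v$ if $u\ne x$, and $v$ is erased otherwise. The channel is deterministic, so maximal error below 1 means zero error.

We show that one bit achieves sum rate $\log(8/\sqrt3)\approx2.2075$, whereas the sum-capacity without cooperation is at most $\log(9/2)\approx2.1699$.

**With one bit.** We combine the complementation trick of [1, 11] with a linear *intersecting code* [14]. Let $k=\lfloor\frac n2\log\frac43\rfloor$, and let $G$ be a uniformly random $k\times n$ matrix over $\mathbb F_2$.

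For nonzero $m,m'\in\mathbb F_2^k$, possibly equal, the words $mG$ and $m'G$ both have a 1 in a given position with probability at least $1/4$. Their supports are therefore disjoint with probability at most $(3/4)^n$. Since $(2^k-1)^2(3/4)^n<1$, we can fix $G$ so that all such supports intersect.

For every $T\subseteq[n]$, at least one of the linear maps $m\mapsto(mG)|_T$ and $m\mapsto(mG)|_{[n]\setminus T}$ is injective. Otherwise, nonzero vectors from the two kernels would give disjoint supports.

Encoder 1 has a message $(u,m)\in\mathbb F_2^n\times\mathbb F_2^k$ and transmits $(u,mG)$. Encoder 2 has a message $w\in\mathbb F_2^n$ with first bit 0, and transmits either $w$ or its complement. The first choice reveals $mG$ on $T=\{t:u_t\ne w_t\}$, and the second reveals it on $[n]\setminus T$. With one bit, the CF tells encoder 2 a choice for which the corresponding map is injective.

The receiver sees $u$ and encoder 2's word, whose first bit shows whether $w$ was complemented. It thus recovers $u$, $w$ and $m$ without error. The sum rate is

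$$\frac{2n-1+k}{n}\longrightarrow2+\tfrac12\log\tfrac43=\log\frac8{\sqrt3}.$$

**Without cooperation.** This bound is Dueck's [10]. For completeness we prove it, using Talagrand's induction [15].

Let $\mathcal A$ and $\mathcal B$ be the codebooks of a zero-error code, and let $\operatorname{dist}$ denote Hamming distance. Fix $u\in\{0,1\}^n$. If encoder 1 transmits $(u,v)$ and encoder 2 transmits its codeword nearest to $u$, then only $\operatorname{dist}(u,\mathcal B)$ bits of $v$ are visible. These bits must determine $v$, so

$$|\mathcal A|\le F(\mathcal B):=\sum_{u\in\{0,1\}^n}2^{\operatorname{dist}(u,\mathcal B)}.$$

We claim that $|\mathcal B|F(\mathcal B)\le(9/2)^n$ for every nonempty $\mathcal B\subseteq\{0,1\}^n$. This is trivial for $n=0$. For $n\ge1$, split $\mathcal B$ by its last bit into $\mathcal B_0,\mathcal B_1\subseteq\{0,1\}^{n-1}$. By symmetry, assume $r=|\mathcal B_1|/|\mathcal B_0|\le1$. With the conventions $F(\varnothing)=1/0=\infty$, we have

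$$F(\mathcal B)\le F(\mathcal B_0)+\min\{2F(\mathcal B_0),F(\mathcal B_1)\}.$$

The induction hypothesis gives

$$|\mathcal B|F(\mathcal B)\le(9/2)^{n-1}(1+r)\big(1+\min\{2,1/r\}\big)\le(9/2)^n.$$

The last step uses $3(1+r)\le9/2$ for $r\le1/2$, and $2+r+1/r\le9/2$ for $1/2\le r\le1$.

Hence $|\mathcal A||\mathcal B|\le(9/2)^n$. Finally, $9/2<8/\sqrt3$ because $243<256$. ∎
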